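\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\xcn}{\check X^n}
\newcommand{\lcn}{\check L^n}
\newcommand{\vn}{\mathbf{v}_n(\alpha)}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Cexp}{\mathcal{C}^\infty_{\exp}}
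\newcommand{\Cpol}{\mathcal{C}^4_{\mathrm{pol}}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Total variation error for rough volatility models]{Weak error expansion in total variation for rough mean-reverting stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Euler scheme with integrated kernel for a stochastic volatility model with fractional kernel $\frac{t^{\alpha-1}}{\Gamma(\alpha)}$, $\alpha\in(1/2,1)$, and a possibly nonlinear mean reversion. The rough Stein-Stein model is a particular case. The weak rate $\min(3\alpha-1,1)$, with a logarithm at $\alpha=2/3$, was known for polynomial test functions, and for smooth ones in the absence of drifts. We prove that it holds in total variation, for every correlation in $[-1,1]$, as soon as the volatility function is not flat at the initial point. We obtain in fact a first order expansion of the law of the scheme, from which the optimality of the rate follows. We also show that the non-flatness condition cannot be removed, and that the rate is lost when the volatility has a state-dependent diffusion coefficient.
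\end{abstract}

\maketitle

\section{Introduction}

Rough volatility models, in which the volatility is driven by a fractional Brownian motion with a small Hurst index, fit both historical time series and implied volatility surfaces, see Gatheral et al.~\cite{GJR} and Bayer et al.~\cite{BFG}. These models are not Markovian, and option prices are often computed by simulating a time discretisation. The bias of this method is the weak error of the scheme. It has been studied for polynomial or smooth test functions, whereas the payoffs of traded options have kinks or jumps. This paper gives the first order asymptotics of the bias for measurable payoffs.

Let $\alpha\in(1/2,1)$ and $K(t)=\mathbf 1_{t>0}\,t^{\alpha-1}/\Gamma(\alpha)$. The log-price $L$ and the volatility factor $X$ solve
\begin{equation}\label{model}
\begin{cases}
L_t=L_0+\int_0^t b(X_s)ds+\int_0^t f(X_s)dB_s,\\
X_t=x_0+\int_0^tK(t-s)\mu(X_s)ds+\sigma\int_0^tK(t-s)dW_s.
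\end{cases}
\end{equation}
Here $L_0,x_0\in\R$, $\sigma>0$, $\rho\in[-1,1]$, and $B=\rho W+\sqrt{1-\rho^2}W^\perp$ for two independent Brownian motions $W$ and $W^\perp$. We assume throughout that $b,f,\mu$ belong to the space $\Cexp$ of smooth functions whose derivatives of every order $j\ge0$ are bounded by $C_je^{C_j|x|}$, and that $|\mu(x)|\le C(1+|x|)$. The equation for $X$ then has, path by path, a unique continuous solution. The rough Stein-Stein model~\cite{AJ} corresponds to $f(x)=x$, $b=-f^2/2$ and $\mu(x)=\kappa_1+\kappa_2x$. Exponential functions $f$ give models of rough Bergomi type. Given $T>0$ and $n\ge2$, we set $h=T/n$, $t_i=ih$ and $\eta(t)=t_i$ for $t\in[t_i,t_{i+1})$. The scheme is
\begin{equation}\label{scheme}
\begin{cases}
\lcn_t=L_0+\int_0^t b(\xcn_{\eta(s)})ds+\int_0^t f(\xcn_{\eta(s)})dB_s,\\
\xcn_t=x_0+\int_0^tK(t-s)\mu(\xcn_{\eta(s)})ds+\sigma\int_0^tK(t-s)dW_s.
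\end{cases}
\end{equation}

The strong error of this scheme is of order $n^{-H}$, where $H=\alpha-1/2$, which says little when $H$ is small. Most results on the weak error $\E[\Phi(\lcn_T)]-\E[\Phi(L_T)]$ concern the case $\mu=b=0$. Bayer et al.~\cite{BHT,BFN} obtained the rate $n^{-\alpha}$ for $f(x)=x$. Gassiat~\cite{Gassiat} identified the better rate
\begin{equation}\label{rate}
\vn=\begin{cases} n^{-1}&\text{if }\alpha\in(2/3,1),\\ n^{-1}\log n&\text{if }\alpha=2/3,\\ n^{-(3\alpha-1)}&\text{if }\alpha\in(1/2,2/3),\end{cases}
\end{equation}
and proved it when $f(x)=x$ and $\Phi$ is smooth enough, or when $\Phi$ is cubic. Friz et al.~\cite{FSW} extended it to all polynomials and gave a lower bound for the cubic one. Bonesini et al.~\cite{BJP} reached test functions of class $\mathcal C^5$ by means of path-dependent PDEs. The work closest to ours is that of Alfonsi and Kebaier~\cite{AK}, who allow for both drifts. Their main result~\cite[Theorem 4.1]{AK} is that the weak error is $O(\vn)$ when $\mu$ is affine and $\Phi$ is a polynomial. For general stochastic Volterra equations, the first order results of~\cite{BF,DYJ} require nonsingular kernels. To our knowledge, the rate~\eqref{rate} has not been established for non-smooth payoffs, even when $\mu=b=0$. For diffusions, the corresponding step is due to Bally and Talay~\cite{BT}, who extended the expansion of Talay and Tubaro~\cite{TT} to measurable functions.

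Our main result (Theorem~\ref{thm_main}) is an analogue of the Bally-Talay theorem for~\eqref{model}. If $f^{(m)}(x_0)\ne0$ for some $m\ge0$, there is a function $q$ in the Schwartz space such that
\begin{equation}\label{intro_expansion}
\E[\Phi(\lcn_T)]-\E[\Phi(L_T)]=\vn\int_\R\Phi(x)q(x)dx+o(\vn),
\end{equation}
uniformly over measurable functions $\Phi$ with a given polynomial bound. In particular, the total variation distance is $O(\vn)$. The function $f$ may vanish and the correlation may be equal to $\pm1$. Section~\ref{Sec_interpolation} introduces an interpolation between the model and the scheme. In Section~\ref{Sec_smooth}, we prove the expansion for test functions of class $\mathcal C^4$, without any non-flatness condition, and we compute its leading term (Theorem~\ref{thm_smooth}). This already contains~\cite[Theorem 4.1]{AK}. Section~\ref{Sec_measurable} is devoted to~\eqref{intro_expansion}. Section~\ref{Sec_optimal} shows that the rate is attained for every $\alpha$, that no rate holds in total variation if $f$ is allowed to be flat at $x_0$, and that~\eqref{rate} fails for a state-dependent $\sigma$. Two appendices contain the technical proofs.

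The proof does not expand moments as in~\cite{FSW,AK}, and it combines several known ideas. We remove $\mu$ by Girsanov's theorem, as is done for diffusions with additive noise, see e.g.~\cite{KLY}. We then interpolate and use the duality formula of Malliavin calculus, following Cl\'ement et al.~\cite{CKL} and Gassiat~\cite{Gassiat}. Our interpolation is linear in the covariance, as in the classical Gaussian comparison inequalities, rather than in the paths. This prevents terms of order $n^{-2H}$ from appearing, and the weak error becomes a single expectation against weights of size $\vn$ in all Sobolev norms (Propositions~\ref{prop_repr} and~\ref{prop_analysis}). Measurable functions are then reached by integration by parts after a small Gaussian perturbation, as in~\cite{BT}. The required non-degeneracy (Proposition~\ref{prop_nondeg}) is a consequence of roughness, in the spirit of Norris-type lemmas such as that of~\cite{HP}.

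\section{Interpolation between the rough volatility model and its approximation}\label{Sec_interpolation}

We enlarge the probability space with a Brownian motion $\bar W$ and a standard normal variable $G$, such that $W,W^\perp,\bar W,G$ are independent. We use the Malliavin calculus on $\mathfrak H=L^2([0,T],\R^3)\oplus\R$, with derivative $\D$, divergence $\delta$ and Sobolev norms $\|\cdot\|_{m,p}$. We write $\nabla_\bg V=\langle\D V,\bg\rangle$ for $\bg\in\mathfrak H$, and $\D^\bW_tV$ for the two components of $\D V$ relative to $\bW=(W,W^\perp)$. Recall that $\delta$ is the adjoint of $\D$, that it extends the It\^o integral, and that $\|\delta(u)\|_{m,p}\le C_{m,p}\|u\|_{m+1,p}$ for $p>1$, see~\cite[Section 1.3 and Proposition 1.5.7]{Nualart}.

Constants never depend on $n$, on the time variables, or on the parameter $\lambda$ introduced below. We write $V=\cO(c)$ if $\|V\|_{m,p}\le C_{m,p}\,c$ for all $m\ge0$ and $p\ge2$. The following rules are consequences of the inequalities of H\"older and Minkowski and of the above bound on $\delta$. They will be used without further mention.
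\begin{itemize}
\item We have $\cO(c)\cO(c')=\cO(cc')$.
\item If $V_u=\cO(c(u))$, then $\int_0^TV_udu=\cO(\|c\|_{L^1})$. If $V$ is also adapted, its It\^o integrals are $\cO(\|c\|_{L^2})$.
\item If $g\in\Cexp$, and if $N,N'$ are sums of a constant and of an element of the first chaos, with bounded second moments, then $g(N)=\cO(1)$ and $g(N)-g(N')=\cO(\|N-N'\|_2)$.
\end{itemize}

\subsection{The interpolated model}
Let $k^0(t,s)=\sigma K(t-s)$ and $k^1(t,s)=\sigma K(\eta(t)-s)$. For $\lambda\in[0,1]$, we set $\Delta k=k^1-k^0$, $k^\lambda=k^0+\lambda\Delta k$ and
\begin{equation}\label{def_Y}
Y^\lambda_t=x_0+\int_0^tk^\lambda(t,s)dW_s+\sqrt{\lambda(1-\lambda)}\int_0^t\Delta k(t,s)d\bar W_s.
\end{equation}
Thus $Y^0$ does not depend on $n$, and $Y^1_t=Y^0_{\eta(t)}$. Thanks to the last term in~\eqref{def_Y}, the covariance $\Sigma^\lambda(t,s)$ of $Y^\lambda$ is affine in $\lambda$. Indeed, the It\^o isometry gives
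$$\Sigma^\lambda=\Sigma^0+\lambda\Delta\Sigma,\qquad \Delta\Sigma(t,s)=\Sigma^0(\eta(t),\eta(s))-\Sigma^0(t,s).$$
With $\theta=\mu/\sigma$ and $\tilde b=b-\rho f\theta$, we define
\begin{align*}
\ell^\lambda&=L_0+\int_0^T\tilde b(Y^\lambda_t)dt+\int_0^Tf(Y^\lambda_t)dB_t,\\
Z^\lambda&=\exp\left(\int_0^T\theta(Y^\lambda_t)dW_t-\frac12\int_0^T\theta(Y^\lambda_t)^2dt\right).
\end{align*}
Both $\ell^\lambda$ and $\log Z^\lambda$ are $\cO(1)$. The next lemma is proved in Appendix~\ref{App_proofs}.

\begin{lemma}\label{lem_girsanov}
We have $\E[Z^\lambda]=1$, and there is $p_0>1$ such that $\sup_{n,\lambda}\E[(Z^\lambda)^{p_0}]<\infty$. Under $Z^0\cdot\PP$, the triple $(\ell^0,Y^0,(W-\int_0^\cdot\theta(Y^0_t)dt,W^\perp))$ has the law of $(L_T,X,\bW)$. Under $Z^1\cdot\PP$, the variable $\ell^1$ has the law of $\lcn_T$.
\end{lemma}

In particular, all the moments of $L_T$ and $\lcn_T$ are finite and bounded in $n$.

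\subsection{Estimates on the kernels and the covariances}
Let $\nu=\min(H/2,1-\alpha)$ and $\bD=\{(t,s):0<s<t<T\}$. For $(t,s)\in\bD$, we set
\begin{gather*}
\sd=t-s+h,\qquad \sr=\Big(\frac{\sd}{t+h}\Big)^\nu,\qquad \bar k=k^0+k^1,\qquad\omega(t)=\Big(\frac{\eta(t)+h-t}{h}\Big)^{\alpha-1},\\
\phi^\lambda(t,s)=(1-\lambda)(t-s)^{2H}+\lambda(\eta(t)-\eta(s))^{2H},\qquad\Delta\phi=\phi^1-\phi^0.
\end{gather*}
The arguments $(t,s)$ are omitted when there is no ambiguity. Note that
\begin{equation}\label{trivial}
\omega\ge1,\qquad \phi^\lambda\le\sd^{2H},\qquad \sd^\nu\le C\sr\le C,\qquad 1\le C\bar k\,\sd^\nu,
\end{equation}
where the last bound comes from $\bar k\ge\sigma K(\sd)$. A weight similar to $\omega$ appears in~\cite{Gassiat}. We finally set $c'_\alpha=\frac12\int_\R(K(u+1)-K(u))^2du$ and $\varsigma=\sigma^2c'_\alpha$.

\begin{lemma}\label{lem_point}
The following estimates hold for $(t,s)\in\bD$.
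\begin{enumerate}
\item We have $\int_t^Tk^\lambda(u,t)^2(u-t+h)^{-2\nu}du\le C\omega(t)^2$, and $k^\lambda(u,s)\le C\bar k(t,s)\sd^\nu(u-t+h)^{-\nu}$ for $u\ge t$.
\item We have $\int_0^t|k^\lambda(s,u)-k^\lambda(t,u)|du\le C\sd^\alpha$, $\int_0^t\Delta k(t,u)^2du\le Ch^{2H}$ and
$$\Big|\int_0^t\Delta k(t,u)du\Big|+|\Delta\Sigma(t,t)|\le Ch(t+h)^{2H-1}.$$
\item We have $|\Delta\phi|\le Ch\sd^{2H-1}$ and $|\Delta\Sigma+\varsigma\Delta\phi|\le Ch(s+h)^{2H-1}$.
\item The function $\gamma(u)=\Sigma^\lambda(s,u)-\Sigma^\lambda(t,u)$, $u\in[0,T]$, satisfies
\begin{gather*}
|\gamma(u)|\le C\sd^{2H+\nu}\big((|u-t|+h)^{-\nu}+(t+h)^{-\nu}\big),\\
|\gamma(t)+\varsigma\phi^\lambda|+|\gamma(s)-\varsigma\phi^\lambda|\le C\sd^{2H}\sr.
\end{gather*}
\end{enumerate}
\end{lemma}

Since $\E[(Y^\lambda_t-Y^\lambda_s)^2]=\gamma(s)-\gamma(t)$ and $\E[(Y^\lambda_t-Y^0_t)^2]=\lambda\int_0^t\Delta k(t,u)^2du$, we get
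\begin{equation}\label{strong}
Y^\lambda_t-Y^\lambda_s=\cO(\sd^H),\qquad Y^\lambda_t-Y^0_t,\ \ \ell^\lambda-\ell^0,\ \ \log Z^\lambda-\log Z^0=\cO(h^H).
\end{equation}
The weak error will be controlled by the two weights
$$\sw_1=h\,\sd^{2H-1}\bar k\,\omega(s)+\sd^{2H}|\Delta k|,\qquad \sw_2=h(s+h)^{2H-1}\bar k\,\omega(s).$$
For $\tau>0$, let $\bD_\tau=\{(t,s)\in\bD:s\ge\tau,\ t-s\ge\tau\}$.

\begin{lemma}\label{lem_int}
We have $\int_0^T\omega^2dt\le C$, $\int_0^\tau\omega(t)(t+h)^{2H-1}dt\le C(\tau+h)^{2H}$ for $\tau\le T$, and
$$\sup_{t<T}\int_0^t\sw_1(t,s)ds\le C\vn,\qquad \iint_\bD\omega(t)\sw_2\,dsdt\le Ch.$$
If $\alpha\le2/3$, then $\iint_\bD\omega(t)\sw_1\sr\,dsdt=o(\vn)$. If $\alpha>2/3$, then
$$\lim_{\tau\to0}\limsup_{n\to\infty}\frac1h\iint_{\bD\setminus\bD_\tau}\omega(t)(\sw_1+\sw_2)\,dsdt=0.$$
\end{lemma}

These two lemmas are proved in Appendix~\ref{App_results}.

\section{Weak error approximation with smooth test functions}\label{Sec_smooth}

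Let $\Cpol$ be the set of $\mathcal C^4$ functions whose derivatives of order $0$ to $4$ have polynomial growth. For $\alpha\le2/3$, we set $c_\alpha=c'_\alpha c''_\alpha\in(0,\infty)$, where
$$c''_\alpha=\int_0^\infty\big(\lceil u\rceil^{2H}-u^{2H}\big)K(u)du\ \text{ if }\alpha<2/3,\qquad c''_{2/3}=\frac1{6\Gamma(2/3)}.$$

\begin{theorem}\label{thm_smooth}
For every $\Phi\in\Cpol$, the limit
$$\cL(\Phi)=\lim_{n\to\infty}\frac{\E[\Phi(\lcn_T)]-\E[\Phi(L_T)]}{\vn}$$
exists and is finite. If $\alpha\le2/3$, then
\begin{equation}\label{formula_L}
\cL(\Phi)=-c_\alpha\sigma^3T^{3\alpha-1}\sum_{j=0}^3\E[\Lambda_j\Phi^{(j)}(L_T)],
\end{equation}
where the $\Lambda_j$ are the coefficients of the random polynomial
$$\sum_{j=0}^3\Lambda_jz^j=\int_0^T(z\rho f'+\theta')\Big\{\big(z^2f'^2+z(b''-\rho f\theta'')\big)dt+zf''dB_t+\theta''dW_t\Big\},$$
all the functions being evaluated at $X_t$.
\end{theorem}

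A representation of $\cL$ for $\alpha>2/3$ is given by~\eqref{Rinf_large} and~\eqref{L_general}. In Subsection~\ref{Subsec_repr}, we write the weak error as an expectation against explicit weights. These weights are analysed in Subsection~\ref{Subsec_analysis}.

\subsection{Representation of the weak error}\label{Subsec_repr}
We drop the superscript $\lambda$ from $Y,k,\phi,\ell$ and $Z$. Let $z$ be an indeterminate, which will later take purely imaginary values. Estimates on polynomials in $z$ are understood coefficientwise. We set
$$a=z\rho f+\theta,\qquad F=\big(a,\,z\sqrt{1-\rho^2}f\big),\qquad\beta=z\tilde b-\theta^2/2,\qquad\mathbf e=(1,0),$$
and we denote by a dot the bilinear scalar product. For $j\ge0$, let
$$dM^{(j)}_t=F^{(j)}(Y_t)\cdot d\bW_t+\beta^{(j)}(Y_t)dt,$$
so that $\Theta:=z\ell+\log Z=zL_0+\int_0^TdM^{(0)}_t$. We define
\begin{align*}
P_t&=\D^\bW_t\Theta=F(Y_t)+\mathbf e\int_t^Tk(u,t)dM^{(1)}_u,\\
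A_t&=\beta'(Y_t)+F'(Y_t)\cdot P_t,\\
S_t&=\beta''(Y_t)+F''(Y_t)\cdot P_t+(F'\cdot F')(Y_t),\\
Q(t,s)&=\int_{t\vee s}^Tk(u,t)k(u,s)dM^{(2)}_u.
\end{align*}
Observe that $A_t=(\beta'+F'\cdot F)(Y_t)+a'(Y_t)\int_t^Tk(u,t)dM^{(1)}_u$, and recall that $k(t,u)=0$ for $u\ge t$. Differentiating this expression gives, for almost every $u$,
\begin{equation}\label{DA}
\D^\bW_uA_t=\mathbf e\,k(t,u)S_t+a'(Y_t)\big(k(u,t)F'(Y_u)+\mathbf e\,Q(t,u)\big).
\end{equation}
Now let $\bg\in\mathfrak H$ have a zero $W^\perp$-component and a $W$-component $g$ supported in $[0,t]$. The function $\gamma(u)=\nabla_\bg Y_u$ is deterministic, and we obtain in the same way
\begin{align}
\nabla_\bg\Theta&=\int_0^T\gamma(u)dM^{(1)}_u+\int_0^tg(u)a(Y_u)du,\label{nablaTheta}\\
\nabla_\bg A_t&=\gamma(t)S_t+a'(Y_t)\int_t^Tk(u,t)\gamma(u)dM^{(2)}_u.\label{nablaA}
\end{align}
We need two more quantities. The first one is symmetric in $(t,s)$:
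$$\Xi(t,s)=k(t,s)a'(Y_s)S_t+k(s,t)a'(Y_t)S_s+A_tA_s+a'(Y_t)a'(Y_s)Q(t,s).$$
For the second one, let $(t,s)\in\bD$, $\bar a=\int_0^1a'((1-x)Y_t+xY_s)dx$ and $\bg=\D(Y_s-Y_t)$. We set
$$U(t,s)=A_t\nabla_\bg\bar a+\bar a\,(\nabla_\bg A_t+A_t\nabla_\bg\Theta).$$

\begin{lemma}\label{lem_factors}
The variables $P_t$, $A_t$ and $S_t$ are $\cO(\omega(t))$. For $(t,s)\in\bD$, we have
\begin{align}
\Xi(t,s)&=k(t,s)\,a'(Y_t)S_t+\cO\big(\omega(t)\omega(s)\bar k\,\sr\big),\label{est_Xi}\\
U(t,s)&=-\varsigma\phi(t,s)\,a'(Y_t)S_t+\cO\big(\omega(t)\sd^{2H}\sr\big).\label{est_U}
\end{align}
\end{lemma}
\begin{proof}
Lemma~\ref{lem_point}~(1) gives the first claim, as well as $Q(t,s)=\cO(\omega(t)\bar k\sd^\nu)$. Since $k(s,t)=0$ and $a'(Y_s)-a'(Y_t)=\cO(\sd^H)$, the estimate~\eqref{est_Xi} follows from~\eqref{trivial}.

For $\bg=\D(Y_s-Y_t)$, we have $g=k(s,\cdot)-k(t,\cdot)$, and $\gamma$ is the function of Lemma~\ref{lem_point}~(4). This lemma gives $\|\gamma\|_{L^2}\le C\sd^{2H}\sr$ and $\|k(\cdot,t)\gamma\|_{L^2}\le C\omega(t)\sd^{2H}\sr$. It also gives $\|g\|_{L^1}\le C\sd^\alpha\le C\sd^{2H}\sr$, because $\alpha-2H=1-\alpha\ge\nu$. By~\eqref{nablaTheta} and~\eqref{nablaA},
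$$\nabla_\bg\Theta=\cO(\sd^{2H}\sr),\qquad\nabla_\bg A_t=-\varsigma\phi S_t+\cO(\omega(t)\sd^{2H}\sr).$$
Moreover, $\bar a=a'(Y_t)+\cO(\sd^H)$ and
\begin{align*}
\nabla_\bg\bar a&=\int_0^1a''((1-x)Y_t+xY_s)\big((1-x)\gamma(t)+x\gamma(s)\big)dx\\
&=a''(Y_t)\frac{\gamma(t)+\gamma(s)}2+\cO(\sd^{3H})=\cO(\sd^{2H}\sr),
\end{align*}
since the leading terms of $\gamma(t)$ and $\gamma(s)$ cancel. This proves~\eqref{est_U}.
\end{proof}

We now define $\cR^\lambda=\cE_1+\cE_2+\cE_3+\cE_4$, where
\begin{align*}
\cE_1&=\frac12\int_0^T\Delta\Sigma(t,t)S_tdt,&\cE_2&=\int_0^T\Big(\int_0^t\Delta k(t,s)ds\Big)a(Y_t)A_tdt,\\
\cE_3&=\iint_\bD\Delta\Sigma(t,s)\Xi(t,s)dsdt,&\cE_4&=\iint_\bD\Delta k(t,s)U(t,s)dsdt.
\end{align*}
By Lemmas~\ref{lem_point} and~\ref{lem_factors}, the integrands of $\cE_1$ and $\cE_2$ are $\cO(h\omega(t)(t+h)^{2H-1})$, and those of $\cE_3$ and $\cE_4$ are $\cO(\omega(t)(\sw_1+\sw_2))$. Lemma~\ref{lem_int} therefore gives
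\begin{equation}\label{bound_R}
\cE_1+\cE_2=\cO(h),\qquad\cR^\lambda=\cO(\vn).
\end{equation}
The polynomial $\cR^\lambda$ has degree at most four, and we write $\cR^\lambda=\sum_{j=0}^4\cR^\lambda_jz^j$.

\begin{prop}\label{prop_repr}
For every $\Phi\in\Cpol$,
\begin{equation}\label{repr}
\E[\Phi(\lcn_T)]-\E[\Phi(L_T)]=\sum_{j=0}^4\int_0^1\E\big[\Phi^{(j)}(\ell^\lambda)Z^\lambda\cR^\lambda_j\big]d\lambda.
\end{equation}
\end{prop}
\begin{proof}
Let $z\in i\R$, and write $\E_*[V]=\E[e^\Theta V]$. We have $\Theta\in\mathbb D^\infty$, and $|e^\Theta|=Z$ is bounded in $L^{p_0}$. By truncation, $e^\Theta\in\mathbb D^{1,p}$ for $1<p<p_0$, with $\D e^\Theta=e^\Theta\D\Theta$. Let $V\in\mathbb D^\infty$, let $N$ be in the first chaos with $\D N=\bg$, and let $\psi$ be adapted with $\psi_u=\cO(c(u))$ for some $c\in L^2$. The duality between $\D$ and $\delta$ gives
\begin{align}
\E_*[NV]&=\E_*[\nabla_\bg V+V\nabla_\bg\Theta],\label{dual1}\\
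\E_*\Big[V\int_0^T\psi_udM^{(j)}_u\Big]&=\int_0^T\E_*\Big[\psi_u\Big(V\big(\beta^{(j)}(Y_u)+F^{(j)}(Y_u)\cdot P_u\big)+F^{(j)}(Y_u)\cdot\D_u^\bW V\Big)\Big]du.\label{dual2}
\end{align}

In every $L^p$, the map $\lambda\mapsto\Theta$ is continuous on $[0,1]$ and $\mathcal C^1$ on $(0,1)$. Its derivative is $\int_0^T\dot Y_tdM^{(1)}_t$, where $\dot Y_t=\partial_\lambda Y^\lambda_t$. By Lemma~\ref{lem_girsanov}, $\lambda\mapsto\E[e^\Theta]$ has the same regularity. Using~\eqref{dual2} and then~\eqref{dual1} with $\bg_t=\D\dot Y_t$, we get for $\lambda\in(0,1)$
$$\partial_\lambda\E[e^\Theta]=\int_0^T\E_*[\dot Y_tA_t]dt=\int_0^T\E_*[\nabla_{\bg_t}A_t+A_t\nabla_{\bg_t}\Theta]dt.$$
The $W$-component of $\bg_t$ is $\Delta k(t,\cdot)$. The bounded function $\gamma_t(u)=\nabla_{\bg_t}Y_u=\mathrm{Cov}(\dot Y_t,Y_u)$ satisfies
\begin{equation}\label{sym}
\gamma_t(u)+\gamma_u(t)=\partial_\lambda\Sigma^\lambda(t,u)=\Delta\Sigma(t,u).
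\end{equation}
From~\eqref{nablaA} and~\eqref{dual2} with $V=1$ and $\psi_u=a'(Y_t)k(u,t)\gamma_t(u)$, we obtain
$$\E_*[\nabla_{\bg_t}A_t]=\gamma_t(t)\E_*[S_t]+\int_0^T\gamma_t(u)k(u,t)\E_*\big[a'(Y_t)\big(S_u-(F'\cdot F')(Y_u)\big)\big]du.$$
From~\eqref{nablaTheta}, \eqref{dual2} with $V=A_t$, and~\eqref{DA}, we obtain
\begin{align*}
\E_*[A_t\nabla_{\bg_t}\Theta]={}&\int_0^T\gamma_t(u)\E_*\big[A_tA_u+k(t,u)a'(Y_u)S_t+k(u,t)a'(Y_t)(F'\cdot F')(Y_u)\\
&\qquad\qquad+a'(Y_t)a'(Y_u)Q(t,u)\big]du+\int_0^t\Delta k(t,s)\E_*[a(Y_s)A_t]ds.
\end{align*}
We add the two identities. The terms in $F'\cdot F'$ cancel, and the remaining integrand in $du$ is $\gamma_t(u)\E_*[\Xi(t,u)]$. It is absolutely integrable on $[0,T]^2$ by~\eqref{est_Xi}. We integrate in $t$, and use~\eqref{sym} and the symmetry of $\Xi$, to get
$$\partial_\lambda\E[e^\Theta]=\E_*[\cE_1+\cE_3]+\iint_\bD\Delta k(t,s)\E_*[a(Y_s)A_t]dsdt.$$
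Since $a(Y_s)=a(Y_t)+(Y_s-Y_t)\bar a$, formula~\eqref{dual1} gives $\E_*[a(Y_s)A_t]=\E_*[a(Y_t)A_t+U(t,s)]$. Hence $\partial_\lambda\E[e^\Theta]=\E_*[\cR^\lambda]$, which is bounded in $\lambda$ by~\eqref{bound_R}.

Integrating over $\lambda$ and using Lemma~\ref{lem_girsanov} proves~\eqref{repr} for $\Phi(x)=e^{zx}$. Fourier inversion extends it to $\mathcal C^\infty_c$. Finally, any $\Phi\in\Cpol$ is a limit of functions in $\mathcal C_c^\infty$ whose derivatives up to order four converge pointwise under a common polynomial bound, and we conclude by dominated convergence.
\end{proof}

\subsection{Weak error analysis}\label{Subsec_analysis}
The bound $O(\vn)$ on the weak error already follows from~\eqref{bound_R} and~\eqref{repr}. We now identify the limit. A superscript $0$ indicates the value at $\lambda=0$, which does not depend on $n$.

\begin{prop}\label{prop_analysis}
We have $\cR^\lambda=\cO(\vn)$, and $\vn^{-1}\int_0^1\cR^\lambda d\lambda$ converges in every $L^p$ to a random polynomial $\cR^\infty$. If $\alpha\le2/3$, then
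\begin{equation}\label{Rinf_small}
\cR^\infty=-c_\alpha\sigma^3T^{3\alpha-1}\int_0^Ta'(Y^0_t)S^0_tdt.
\end{equation}
\end{prop}
\begin{proof}
The first claim is~\eqref{bound_R}. By Lemma~\ref{lem_point}~(2) and Fubini's theorem, we have $\int_0^T\|\Delta k(\cdot,t)\|_{L^2}^2dt\le Ch^{2H}$. Together with~\eqref{strong}, this gives for every $p\ge2$
\begin{equation}\label{conv_factors}
\int_0^T\big(\|P_t-P^0_t\|_p^2+\|A_t-A^0_t\|_p^2+\|S_t-S^0_t\|_p^2\big)dt\le C_ph^{2H}.
\end{equation}

\noindent{\bf $\bullet$ The case $\alpha\le2/3$.} Here $h=o(\vn)$, so that $\cE_1$ and $\cE_2$ are negligible. We insert Lemma~\ref{lem_point}~(3), \eqref{est_Xi} and~\eqref{est_U} in $\cE_3+\cE_4$, and we get
$$\cE_3+\cE_4=-\varsigma\int_0^Ta'(Y_t)S_tJ^\lambda(t)dt+\cO\Big(\iint_\bD\omega(t)(\sw_1\sr+\sw_2)dsdt\Big),$$
where
$$J^\lambda(t)=\int_0^t(k^\lambda\Delta\phi+\phi^\lambda\Delta k)ds=\partial_\lambda\int_0^t\phi^\lambda k^\lambda ds.$$
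By Lemma~\ref{lem_int}, the remainder is $o(\vn)$ and $|J^\lambda(t)|\le C\int_0^t\sw_1ds\le C\vn$. Thanks to~\eqref{strong} and~\eqref{conv_factors}, we may thus replace $a'(Y_t)S_t$ by $a'(Y^0_t)S^0_t$ at the cost of $o(\vn)$ in $L^p$, uniformly in $\lambda$. A change of variables gives
$$\int_0^1J^\lambda(t)d\lambda=\sigma h^{3\alpha-1}\int_0^{\eta(t)/h}\big(\lceil u\rceil^{2H}-u^{2H}\big)K(u)du-\sigma\int_{\eta(t)}^tu^{2H}K(u)du.$$
For a fixed $t>0$, the last term is $O(h)$. The first integrand is positive almost everywhere, and its integral over $[m,m+1]$ is equivalent to $Hm^{3\alpha-3}/\Gamma(\alpha)$ as $m\to\infty$. Therefore $\vn^{-1}\int_0^1J^\lambda(t)d\lambda\to\sigma T^{3\alpha-1}c''_\alpha$, and~\eqref{Rinf_small} follows by dominated convergence.

\noindent{\bf $\bullet$ The case $\alpha>2/3$.} Here $\vn=h/T$. We restrict the integrals in $\cE_1,\cE_2$ to $[\tau,T]$, and those in $\cE_3,\cE_4$ to $\bD_\tau$. By the bounds on the integrands stated before~\eqref{bound_R} and by Lemma~\ref{lem_int}, this changes $\cR^\lambda/h$ by a quantity whose $L^p$ norm tends to zero, uniformly in $\lambda$, when $n\to\infty$ and then $\tau\to0$. It is thus enough to prove convergence for a fixed $\tau$.

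On the restricted domains, the random factors $S_t$, $a(Y_t)A_t$, $\Xi$ and $U$ converge to their values at $\lambda=0$ in $L^1$ with values in $L^p(\Omega)$, uniformly in $\lambda$. This follows from~\eqref{strong}, \eqref{conv_factors} and the bound on $\Delta k(\cdot,t)$ above. For $\Xi$, we also use that $k^\lambda(u,s)$ is bounded and converges uniformly to $k^0(u,s)$ for $u\ge s+\tau$. For $U$, we also use that the functions $\gamma$ and $g$ in~\eqref{nablaTheta} and~\eqref{nablaA} converge uniformly and in $L^1$, respectively.

The deterministic weights are the increments, from $(t,s)$ to $(\eta(t),\eta(s))$ or to $(\eta(t),s)$, of functions which are $\mathcal C^1$ on these domains. Once divided by $h$, they are bounded and converge weakly-$*$ in $L^\infty$, because $(t-\eta(t))/h$ converges weakly-$*$ to $1/2$. Approximating the limiting random factors by step functions, we deduce that the integrals converge in $L^p(\Omega)$. As $\Sigma^0(t,s)=\sigma^2\int_0^sK(u)K(u+t-s)du$ on $\bD$, we have $(\partial_t+\partial_s)\Sigma^0=\sigma^2K(t)K(s)$. The limit is therefore
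\begin{align}
\cR^\infty=-\frac T2\lim_{\tau\to0}\bigg\{&\int_\tau^T\Big(\frac{\sigma^2}2K(t)^2S^0_t+\sigma K(t)a(Y^0_t)A^0_t\Big)dt\label{Rinf_large}\\
&+\iint_{\bD_\tau}\big(\sigma^2K(t)K(s)\Xi^0(t,s)+\sigma K'(t-s)U^0(t,s)\big)dsdt\bigg\}.\notag
\end{align}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_smooth}]
By~\eqref{strong}, $\Phi^{(j)}(\ell^\lambda)Z^\lambda$ converges in probability to $\Phi^{(j)}(\ell^0)Z^0$, uniformly in $\lambda$. By Lemma~\ref{lem_girsanov}, the convergence holds in $L^p$ for $p<p_0$. Propositions~\ref{prop_repr} and~\ref{prop_analysis} then show that the limit exists, with
\begin{equation}\label{L_general}
\cL(\Phi)=\sum_{j=0}^4\E\big[\Phi^{(j)}(\ell^0)Z^0\cR^\infty_j\big].
\end{equation}
Let $\alpha\le2/3$ and $\lambda=0$. As in the proof of Proposition~\ref{prop_repr}, it is enough to check~\eqref{formula_L} for $\Phi(x)=e^{zx}$ with $z\in i\R$. By~\eqref{dual2},
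$$\E_*\Big[\int_0^Ta'(Y_t)S_tdt\Big]=\E_*\Big[\int_0^Ta'(Y_t)\big(dM^{(2)}_t+(F'\cdot F')(Y_t)dt\big)\Big].$$
Let $d\tilde W_t=dW_t-\theta(Y_t)dt$ and $d\tilde B_t=dB_t-\rho\theta(Y_t)dt$. Since $F'\cdot F'=z^2f'^2+2z\rho f'\theta'+\theta'^2$, we find
$$dM^{(2)}_t+F'\cdot F'dt=\big(z^2f'^2+z(b''-\rho f\theta'')\big)dt+zf''d\tilde B_t+\theta''d\tilde W_t.$$
Formula~\eqref{formula_L} now follows from~\eqref{Rinf_small} and Lemma~\ref{lem_girsanov}.
\end{proof}

\section{Weak error approximation with measurable test functions}\label{Sec_measurable}

We say that $f$ is \emph{not flat} at $x_0$ if $f^{(m)}(x_0)\ne0$ for some $m\ge0$. This holds at every point when $f$ is real analytic and not identically zero. For $N\in\N$, we set $[\Phi]_N=\sup_x|\Phi(x)|/(1+|x|)^N$.

\begin{theorem}\label{thm_main}
Let $\alpha\in(1/2,1)$ and $\rho\in[-1,1]$, and assume that $f$ is not flat at $x_0$. There is a function $q$ in the Schwartz space $\mathcal S(\R)$ such that, for every $N\in\N$,
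$$\sup_{[\Phi]_N\le1}\Big|\E[\Phi(\lcn_T)]-\E[\Phi(L_T)]-\vn\int_\R\Phi(x)q(x)dx\Big|=o(\vn),$$
where the supremum runs over Borel functions. In particular,
\begin{gather*}
\big|\E[\Phi(\lcn_T)]-\E[\Phi(L_T)]\big|\le C_N[\Phi]_N\vn,\\
d_{TV}(\lcn_T,L_T):=\sup_{E\text{ Borel}}\big|\PP(\lcn_T\in E)-\PP(L_T\in E)\big|=\Big(\frac12\int_\R|q|dx+o(1)\Big)\vn.
\end{gather*}
The function $q$ is characterised by $\int_\R\Phi q\,dx=\cL(\Phi)$ for all $\Phi\in\Cpol$.
\end{theorem}

\begin{remark}
The theorem covers put and digital options on $e^{L_T}$. When $b=-f^2/2$, the scheme satisfies $\E[e^{\lcn_T}]=e^{L_0}$. If $e^L$ is a true martingale, calls and puts thus have the same bias, and calls are covered too.
\end{remark}

We first show that $\ell^0$ is non-degenerate in the sense of Malliavin. This is the only place where non-flatness is used. We then integrate by parts in~\eqref{repr}.

\subsection{Non-degeneracy of the log-price}
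When $|\rho|=1$, there is no independent noise to condition on. We use instead that the partial traces of $\D^2\ell^0$ diverge unless $f'(Y^0)$ vanishes.

\begin{prop}\label{prop_nondeg}
If $f$ is not flat at $x_0$, then $\E[\|\D\ell^0\|_{\mathfrak H}^{-p}]<\infty$ for every $p\ge1$.
\end{prop}
\begin{proof}
We write $\ell=\ell^0$, $Y=Y^0$ and $E_\varepsilon=\{\|\D\ell\|_{\mathfrak H}\le\varepsilon\}$ for $\varepsilon\in(0,1]$. We call a family $(V_i)$ of random variables \emph{small} if there is $c>0$ such that $\sup_i\|V_i\mathbf 1_{E_\varepsilon}\|_p\le C_p\varepsilon^c$ for all $p\ge2$ and all $\varepsilon$. Smallness is preserved by sums, and by multiplication by a variable with finite moments of all orders. We will show that $\mathcal M=\sup_{t\le T}|f(Y_t)|$ is small, and that $1/\mathcal M$ has finite moments of all orders. The Cauchy-Schwarz inequality then gives
$$\PP(E_\varepsilon)\le\|\mathcal M\mathbf 1_{E_\varepsilon}\|_{2p}^p\|1/\mathcal M\|_{2p}^p\le C_p\varepsilon^{cp}$$
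for every $p$, which is the claim.

For $e\in L^2([0,T])$, viewed as a direction of $W$, let $\gamma_e(s)=\int_0^sk^0(s,u)e(u)du$. We have
\begin{align}
\nabla_e\ell&=\rho\int_0^Te(s)f(Y_s)ds+\int_0^T\gamma_e(s)\big(f'(Y_s)dB_s+\tilde b'(Y_s)ds\big),\label{Dl}\\
\nabla_e^2\ell&=2\rho\int_0^Te(s)\gamma_e(s)f'(Y_s)ds+\int_0^T\gamma_e(s)^2\big(f''(Y_s)dB_s+\tilde b''(Y_s)ds\big).\label{D2l}
\end{align}

\noindent{\bf $\bullet$ If $\rho\neq0$, the family $(f'(Y_t))_{t\le T}$ is small.} Let $N=\lceil\varepsilon^{-2}\rceil$, $c=\frac{1-\alpha}{1+\alpha}$ and $\tau=TN^{-1-c}$, so that $N\tau=TN^{-c}$ and $N\tau^\alpha=T^\alpha N^c$. We choose an interval of length $N\tau$ in $[0,T]$ that contains $t$, and divide it into $N$ intervals of length $\tau$. Let $e_1,\dots,e_N$ be their indicator functions, normalised in $L^2$. Bessel's inequality gives $\sum_j\gamma_{e_j}(s)^2\le\Sigma^0(s,s)\le C$. Moreover, $e_j\gamma_{e_j}$ is nonnegative with integral $\sigma\tau^\alpha/\Gamma(\alpha+2)$. We deduce from~\eqref{D2l} that
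$$\sum_{j=1}^N\nabla^2_{e_j}\ell=\frac{2\rho\sigma T^\alpha}{\Gamma(\alpha+2)}N^c\big(f'(Y_t)+\cO(N^{-cH})\big)+\cO(1).$$
On the other hand, let $u=\sum_j(\nabla_{e_j}\ell)e_j$. This is an orthogonal projection of $\D\ell$, and thus $\|\delta(u)\|_p\le C_p\|\ell\|_{2,p}$. We have
$$\sum_{j=1}^N\nabla^2_{e_j}\ell=\sum_{j=1}^N(\nabla_{e_j}\ell)\,\delta(e_j)-\delta(u).$$
On $E_\varepsilon$, the sum on the right is bounded by $\varepsilon(\sum_j\delta(e_j)^2)^{1/2}$, whose $L^p$ norm is at most $C_p\varepsilon\sqrt N\le2C_p$. Comparing the two displays gives $\|f'(Y_t)\mathbf 1_{E_\varepsilon}\|_p\le C_pN^{-cH}\le C_p\varepsilon^{2cH}$.

\noindent{\bf $\bullet$ If $\rho\ne0$, the variable $f(Y_T)$ is small.} Let $\tau=T\varepsilon$ and $e=\tau^{-1/2}\mathbf 1_{[T-\tau,T]}$. The function $\gamma_e$ vanishes before $T-\tau$ and is bounded by $C\tau^H$. By~\eqref{Dl}, $\tau^{-1/2}\nabla_e\ell=\rho f(Y_T)+\cO(\tau^H)$. The left-hand side is at most $C\sqrt\varepsilon$ in absolute value on $E_\varepsilon$.

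\noindent{\bf $\bullet$ The variable $\mathcal M$ is small.} Let $g\in\{f,f'\}$. By Kolmogorov's criterion, the $H/2$-H\"older seminorm $\mathcal H$ of $t\mapsto g(Y_t)$ has finite moments of all orders. For $\tau\in(0,T]$, we have
$$\sup_{t\le T}|g(Y_t)|\le\tau^{-1/2}\|g(Y)\|_{L^2}+\tau^{H/2}\mathcal H.$$
If $\|g(Y)\|_{L^2}$ is small with exponent $c$, the choice $\tau=T\varepsilon^c$ shows that the supremum is small too. If $\rho=0$, the $W^\perp$-component of $\D\ell$ is $f(Y)$, and we apply this with $g=f$. If $\rho\ne0$, we apply it with $g=f'$. Since the range of $Y$ is an interval, we conclude with
$$\mathcal M\le|f(Y_T)|+2\sup_{t\le T}|Y_t|\,\sup_{t\le T}|f'(Y_t)|.$$

\noindent{\bf $\bullet$ Moments of $1/\mathcal M$.} There are $m\ge0$ and $c,r>0$ such that $|f(x)|\ge c|x-x_0|^m$ for $|x-x_0|\le r$. By continuity of $Y$, we get $\mathcal M\ge c\min(r,\sup_t|Y_t-x_0|)^m$. For every $N$, the Gaussian vector $(Y_{jT/N})_{1\le j\le N}$ is non-degenerate and thus has a bounded density. Hence $\PP(\sup_t|Y_t-x_0|\le x)\le C_Nx^N$ for all $x>0$, and the result follows.
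\end{proof}

\begin{remark}
Roughness is essential here. Take $\alpha=\rho=1$, $X=W$, $f(x)=x$, $b=1/2$ and $L_0=0$. Then $L_T=W_T^2/2\ge0$, while $2\lcn_T=(1-1/n)W_T^2+T-h\chi^2_{n-1}$ with a chi-square variable independent of $W_T$. Thus $\PP(\lcn_T<0)\ge cn^{-1/4}$ for some $c>0$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm_main}}
Let $\tilde\ell^\lambda=\ell^\lambda+n^{-2}G$ and $\mathcal V=\|\D\tilde\ell^\lambda\|_{\mathfrak H}^2=\|\D\ell^\lambda\|_{\mathfrak H}^2+n^{-4}$. We have
$$\mathcal V^{-1}\le4\|\D\ell^0\|_{\mathfrak H}^{-2}+n^4\,\mathbf 1\big\{\|\D(\ell^\lambda-\ell^0)\|_{\mathfrak H}>\|\D\ell^0\|_{\mathfrak H}/2\big\}.$$
By~\eqref{strong}, Proposition~\ref{prop_nondeg} and Markov's inequality, this event has probability at most $C_ph^{pH}$ for every $p$. Thus $\mathcal V^{-1}$ is bounded in every $L^p$. Since $\mathcal V=\cO(1)$, we get $\mathcal V^{-1}=\cO(1)$.

For a smooth $\mathfrak H$-valued variable $u$, let $\delta_*(u)=\delta(u)-\langle\D\log Z^\lambda,u\rangle$. The duality formula reads $\E[Z^\lambda\langle\D V,u\rangle]=\E[Z^\lambda V\delta_*(u)]$, and $u=\cO(c)$ implies $\delta_*(u)=\cO(c)$. In what follows, $\Psi\in\mathcal C^\infty_c(\R)$.

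\noindent{\bf $\bullet$ The perturbed laws.} We have
$$\E[Z^\lambda\Psi'(\tilde\ell^\lambda)V]=\E\big[Z^\lambda\Psi(\tilde\ell^\lambda)\,\delta_*(V\mathcal V^{-1}\D\tilde\ell^\lambda)\big].$$
We iterate this formula from $V=\cR^\lambda_j=\cO(\vn)$. With Lemma~\ref{lem_girsanov} and H\"older's inequality, we get
\begin{equation}\label{ipp}
\big|\E[Z^\lambda\Psi^{(m)}(\tilde\ell^\lambda)\cR^\lambda_j]\big|\le C_{m,N}[\Psi]_N\vn,\qquad m,N\in\N.
\end{equation}
Let $\vn q_n$ be the difference between the smooth densities of $\lcn_T+n^{-2}G$ and $L_T+n^{-2}G$. We apply~\eqref{repr} to $\Phi(x)=\E[\Psi^{(m)}(x+n^{-2}G)]$. Since $G$ is independent of $(\ell^\lambda,Z^\lambda,\cR^\lambda)$, the bound~\eqref{ipp} yields $|\int\Psi^{(m)}q_ndx|\le C_{m,N}[\Psi]_N$. Hence
$$\sup_n\int_\R(1+|x|)^N|q_n^{(m)}(x)|dx<\infty,\qquad m,N\in\N.$$
The sequence $(q_n)$ is therefore bounded in $\mathcal S(\R)$, and so relatively compact.

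\noindent{\bf $\bullet$ Removing the perturbation.} Let $\lambda\in\{0,1\}$ and $V=\int_{\ell^\lambda}^{\tilde\ell^\lambda}\Psi(x)dx$. As $\D G$ is orthogonal to $\D\ell^\lambda$, we have $\langle\D V,\D\ell^\lambda\rangle=(\Psi(\tilde\ell^\lambda)-\Psi(\ell^\lambda))(\mathcal V-n^{-4})$. This gives
$$\E\big[Z^\lambda(\Psi(\tilde\ell^\lambda)-\Psi(\ell^\lambda))\big]=\E\big[Z^\lambda V\delta_*(\mathcal V^{-1}\D\ell^\lambda)\big]+n^{-4}\E\big[Z^\lambda\mathcal V^{-1}(\Psi(\tilde\ell^\lambda)-\Psi(\ell^\lambda))\big].$$
Since $|V|\le[\Psi]_Nn^{-2}|G|(1+|\ell^\lambda|+|G|)^N$, the right-hand side is bounded by $C_N[\Psi]_Nn^{-2}$. By Lemma~\ref{lem_girsanov}, we obtain
\begin{equation}\label{unsmooth}
\Big|\E[\Psi(\lcn_T)]-\E[\Psi(L_T)]-\vn\int_\R\Psi q_ndx\Big|\le C_N[\Psi]_Nn^{-2}.
\end{equation}
The functions $\Psi\in\mathcal C_c^\infty$ with $[\Psi]_N\le1$ determine the weighted total variation norm of a signed measure. Thus~\eqref{unsmooth} holds for all Borel functions with $[\Psi]_N<\infty$.

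\noindent{\bf $\bullet$ Conclusion.} By~\eqref{unsmooth} and Theorem~\ref{thm_smooth}, every limit point $q$ of $(q_n)$ in $\mathcal S(\R)$ satisfies $\int\Phi q\,dx=\cL(\Phi)$ for $\Phi\in\Cpol$. There is therefore only one limit point, and $\int(1+|x|)^N|q_n-q|dx\to0$. Since $n^{-2}=o(\vn)$, the theorem follows from~\eqref{unsmooth}.\qed

\section{Optimality of the rate and of the assumptions}\label{Sec_optimal}

For the rough Stein-Stein model with $\alpha\le2/3$, formula~\eqref{formula_L} becomes
\begin{equation}\label{SteinStein}
\cL(\Phi)=-c_\alpha\sigma^2T^{3\alpha}\,\E\big[\rho\sigma(\Phi'''-\Phi'')(L_T)+\kappa_2(\Phi''-\Phi')(L_T)\big].
\end{equation}
The mean reversion thus contributes at the same order as the correlation. In particular, the rate $1/n$ obtained in~\cite{FSW} for $\rho=0$ does not survive when $\kappa_2\ne0$.

\begin{corollary}\label{cor_sharp}
Let $b=-f^2/2$. The ratio $d_{TV}(\lcn_T,L_T)/\vn$ has a finite and positive limit in each of the following cases:
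\begin{enumerate}
\item $\alpha\le2/3$, $f(x)=x$, $\mu(x)=\kappa_1+\kappa_2x$ and $(\rho,\kappa_2)\neq(0,0)$;
\item $\alpha\le2/3$, $f(x)=e^{cx}$ with $c\ne0$, $\mu=0$ and $\rho\ne0$;
\item $\alpha>2/3$, $f$ is one of these two functions, and $\mu=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm_main}, it is enough to find $\Phi$ with $\cL(\Phi)\ne0$. In the first case, \eqref{SteinStein} shows that $\Phi(x)=x$ works if $\kappa_2\ne0$, and that $\Phi(x)=x^2$ works otherwise. In the second case, we take $\Phi(x)=x^2$, and the sum in~\eqref{formula_L} equals $-4\rho c^3\int_0^T\E[e^{3cX_t}]dt\ne0$. In the third case, $m(t)=\E[b(X_t)]$ is absolutely continuous and strictly decreasing. We have
$$\E[\lcn_T]-\E[L_T]=\int_0^T(m(\eta(t))-m(t))dt\sim\frac h2(m(0)-m(T)),$$
so that $\Phi(x)=x$ works.
\end{proof}

The non-flatness condition cannot be removed from Theorem~\ref{thm_main}. Without it, there is no rate at all in total variation.

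\begin{prop}\label{prop_flat}
Let $b=\mu=0$ and $x_0=L_0=\rho=0$. For every positive sequence $\varepsilon_n\to0$, there is $f\in\mathcal C_c^\infty(\R)$ such that $d_{TV}(\lcn_T,L_T)\ge\varepsilon_n$ for infinitely many $n$.
\end{prop}
\begin{proof}
Here $\xcn=X$ is a continuous centred Gaussian process, so that $p_i=\PP(\sup_{t\le T}X_t\le2^{1-i})$ is positive for all $i\ge1$. We choose an increasing sequence $(n_i)$ with $\varepsilon_{n_i}\le p_i/2$. We then choose $l_j\in(0,2^{-j})$ so small that $I_j=(2^{-j},2^{-j}+l_j)$ satisfies
$$\sum_{m<n_i}\PP(X_{mT/n_i}\in I_j)\le2^{-j-1}p_i,\qquad1\le i\le j.$$
Let $f\in\mathcal C_c^\infty$ be such that $\{f\ne0\}=\bigcup_{j\ge1}I_j$. By symmetry and Blumenthal's zero-one law, $\sup_{t\le T}X_t>0$ almost surely. Hence $X$ enters some $I_j$ and $\int_0^Tf(X_t)^2dt>0$. Conditioning on $W$ gives $\PP(L_T=0)=0$. On the other hand, $\check L^{n_i}_T=0$ if $\sup_{t\le T}X_t\le2^{1-i}$ and if no grid value belongs to $\bigcup_{j\ge i}I_j$. Therefore $\PP(\check L^{n_i}_T=0)\ge p_i/2\ge\varepsilon_{n_i}$.
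\end{proof}

Finally, the drift $\mu$ is allowed to be nonlinear, but $\sigma$ cannot be allowed to depend on the state. The proof of the following result is given in Appendix~\ref{App_proofs}.

\begin{prop}\label{prop_mult}
In~\eqref{model} and~\eqref{scheme}, take $f=1$ and $b(x)=x^3$, and replace the volatility equations by
$$X_t=1+\int_0^tK(t-s)X_sdW_s,\qquad\xcn_t=1+\int_0^tK(t-s)\xcn_{\eta(s)}dW_s.$$
There is $c>0$ such that $\E[L_T]-\E[\lcn_T]\ge c\,n^{-(4\alpha-2)}$ for all $n\ge3$. In particular, the weak error is not $O(\vn)$ when $\alpha<3/4$.
\end{prop}

We do not prove a matching upper bound in this case.

\appendix

\section{Technical results}\label{App_results}

\begin{proof}[Proof of Lemma~\ref{lem_point}]
We will use the elementary inequality
\begin{equation}\label{elem}
|x^c-y^c|\le2e(x+e)^{c-1}\quad\text{for }c\in(0,1],\ x,y\ge0,\ e>0,\ |x-y|\le e.
\end{equation}

(1) The function $u\mapsto k^1(u,t)$ vanishes before $\eta(t)+h$, equals $\sigma K(h)\omega(t)$ on the next time step, and is bounded by $C(u-t)^{\alpha-1}$ afterwards. The function $k^0(u,t)$ satisfies the last bound for all $u>t$. Since $\nu<H$, the first estimate follows. For $u\ge t$, we have either $\eta(u)=\eta(t)$ or $\eta(u)>t$, and thus $k^\lambda(u,s)\le\bar k(t,s)$. This gives the second estimate when $u-t\le2\sd$. Otherwise $\eta(u)-s\ge(u-t+h)/3$, so that
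$$k^\lambda(u,s)\le C\sd^{\alpha-1}\Big(\frac{\sd}{u-t+h}\Big)^{1-\alpha}.$$
We conclude since $\bar k\ge\sigma K(\sd)$ and $\nu\le1-\alpha$.

(2) For $0\le s\le t$, we have $\int_0^t|K(t-u)-K(s-u)|du\le2(t-s)^\alpha/\Gamma(\alpha+1)$. By scaling,
\begin{equation}\label{increments}
\sigma^2\int_0^t(K(t-u)-K(s-u))^2du=2\varsigma(t-s)^{2H}-\sigma^2\int_0^\infty(K(t+u)-K(s+u))^2du.
\end{equation}
This gives the first two estimates. The third one follows from~\eqref{elem} and $\alpha>2H$, since $\int_0^tk^0(t,u)du$ and $\Sigma^0(t,t)$ are proportional to $t^\alpha$ and $t^{2H}$.

(3) By~\eqref{increments}, $\Sigma^0(t,s)=-\varsigma|t-s|^{2H}+R(t,s)$ for all $t,s\ge0$, where $R$ is the continuous symmetric function
$$R(t,s)=\frac{\Sigma^0(t,t)+\Sigma^0(s,s)}2+\frac{\sigma^2}2\int_0^\infty(K(t+u)-K(s+u))^2du.$$
For $t>0$, we find
$$\partial_tR(t,s)=\sigma^2\int_0^\infty|K'(t+u)|K(s+u)du\le\sigma^2\int_0^\infty|K'(t+u)|K(u)du=Ct^{2H-1}.$$
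Hence $|R(t,u)-R(s,u)|\le C|t^{2H}-s^{2H}|$ for all $t,s,u\ge0$. Both estimates now follow from~\eqref{elem} with $e=h$.

(4) We use the same decomposition and~\eqref{elem} with $e=\sd$, at the points $s,t,u$ and at their images by $\eta$. Since $\sd\ge h$, the contribution of the term $\varsigma|\cdot|^{2H}$ to $\gamma(u)$ is bounded by $C\sd(|u-t|+\sd)^{2H-1}$, and that of $R$ by $C\sd(t+\sd)^{2H-1}$. The first contribution equals $-\varsigma\phi^\lambda$ for $u=t$, and $\varsigma\phi^\lambda$ for $u=s$. It remains to note that $\sd(x+\sd)^{2H-1}\le\sd^{2H+\nu}(x+h)^{-\nu}$ for $x\ge0$, because $\nu\le1-2H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_int}]
Let $I_i=[t_i,t_{i+1})$. We have $\int_{I_i}\omega^2dt=h/(2H)$ and thus $\int_{I_i}\omega\,dt\le Ch$, which gives the first two estimates. Let $t\in I_i$, $j\le i$ and $m=i-j+1$. For $s\in I_j$ with $s<t$, the quantity $\sd$ is comparable to $mh$. If $m\ge3$, then $\bar k\le C(mh)^{\alpha-1}$ and $|\Delta k|\le Ch(mh)^{\alpha-2}$. If $m\le2$, we use $|\Delta k|\le\bar k$, the bound $\int_{I_j}\bar k^2ds\le Ch^{2H}$ and the Cauchy-Schwarz inequality. In all cases, we get
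$$\int_{I_j}\bar k\,\omega(s)ds\le Ch^\alpha m^{\alpha-1},\qquad\int_{I_j}|\Delta k|ds\le Ch^\alpha m^{\alpha-2}.$$
Since $\alpha+2H=3\alpha-1$, it follows that
\begin{equation}\label{cells}
\int_{I_j\cap[0,t]}\sw_1ds\le Ch^{3\alpha-1}m^{3\alpha-3},\qquad\int_{I_j\cap[0,t]}\sw_2ds\le Ch^{3\alpha-1}m^{\alpha-1}(j+1)^{2H-1}.
\end{equation}
The next two estimates follow by summation, because $h^{3\alpha-1}\sum_{m\le n}m^{3\alpha-3}\le C\vn$ and $h^{3\alpha}n^{\alpha+2H}\le Ch$.

Let $\alpha\le2/3$. Splitting the integral at $t-s=\tau$ and using~\eqref{cells}, we get
$$\sup_{t<T}\int_0^t\sw_1\sd^\nu ds\le C(\tau+h)^\nu\vn+C_\tau h$$
for every $\tau>0$. The left-hand side is thus $o(\vn)$. We conclude since $\int_0^T\omega(t)(t+h)^{-\nu}dt\le C$ by the Cauchy-Schwarz inequality.

Let $\alpha>2/3$. We sum~\eqref{cells} over the indices such that $m\le\tau/h+2$ or $j\le\tau/h$. This bounds the integral over $\bD\setminus\bD_\tau$ by $Ch\big((\tau+h)^{3\alpha-2}+(\tau+h)^{2H}\big)$.
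\end{proof}

\section{Technical proofs}\label{App_proofs}

\begin{proof}[Proof of Lemma~\ref{lem_girsanov}]
Let $p\in[1,2]$ and $\theta_t=\theta(Y^\lambda_t)$. Let $\tau_N$ be the first time at which $\int_0^t\theta_s^2ds$ reaches $N$, capped at $T$, and let $Z_N$ be defined as $Z^\lambda$ with integrals stopped at $\tau_N$. By Novikov's criterion, the stochastic exponential of $p\int_0^{\cdot\wedge\tau_N}\theta_sdW_s$ is the density of a probability $\mathbb Q$, and
$$\E[Z_N^p]=\E^{\mathbb Q}\Big[\exp\Big(\frac{p(p-1)}2\int_0^{\tau_N}\theta_s^2ds\Big)\Big].$$
By Girsanov's theorem, $Y^\lambda_t=\tilde Y_t+p\int_0^{t\wedge\tau_N}k^\lambda(t,s)\theta_sds$, where $\tilde Y$ has under $\mathbb Q$ the law that $Y^\lambda$ has under $\PP$. The function $y(t)=\sup_{s\le t}|Y^\lambda_s|$ is nondecreasing, and so is $K*y$. The linear growth of $\theta$ therefore gives
$$y\le C\big(1+\sup_{t\le T}|\tilde Y_t|\big)+C\,K*y.$$
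Iterating this inequality, we get $y(T)\le C(1+\sup_{t\le T}|\tilde Y_t|)$. By~\eqref{def_Y}, $\sup_t|Y^\lambda_t-x_0|$ is at most the sum of the supremum norms of $\sigma\int_0^\cdot K(\cdot-s)dW_s$ and $\sigma\int_0^\cdot K(\cdot-s)d\bar W_s$. By Fernique's theorem, there is thus $c>0$ such that $\E^{\mathbb Q}[e^{c\,y(T)^2}]$ is bounded in $n$, $\lambda$, $N$ and $p$. Hence $\E[Z_N^{p_0}]\le C$ for $p_0>1$ close enough to $1$. Letting $N\to\infty$ gives the moment bound and, by uniform integrability, $\E[Z^\lambda]=1$.

Let $\lambda\in\{0,1\}$. Under $Z^\lambda\cdot\PP$, the processes $\tilde W=W-\int_0^\cdot\theta_sds$ and $W^\perp$ are independent Brownian motions. With $\tilde B=\rho\tilde W+\sqrt{1-\rho^2}W^\perp$, we have
\begin{align*}
Y^0_t&=x_0+\int_0^tK(t-s)\mu(Y^\lambda_s)ds+\sigma\int_0^tK(t-s)d\tilde W_s,\\
\ell^\lambda&=L_0+\int_0^Tb(Y^\lambda_s)ds+\int_0^Tf(Y^\lambda_s)d\tilde B_s.
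\end{align*}
This is~\eqref{model} for $\lambda=0$, and~\eqref{scheme} for $\lambda=1$. We conclude by pathwise uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_mult}]
The equation for $X$ has a unique solution, whose moments are bounded on $[0,T]$, see~\cite[Theorem 3.1]{Zhang}. For $s\le t\le T$, let $g(s,t)=\E[X_s^2X_t]$ and $\check g(s,t)=\E[(\xcn_s)^2\xcn_t]$. It\^o's formula applied to $r\mapsto\E[X_s|\mathcal F_r]^2\,\E[X_t|\mathcal F_r]$ gives
\begin{equation}\label{third}
g(s,t)=1+\int_0^s\big(K(s-r)^2g(r,t)+2K(s-r)K(t-r)g(r,s)\big)dr.
\end{equation}
The function $\check g$ satisfies the same equation with $\check g(\eta(r),\cdot)$ in place of $g(r,\cdot)$. In terms of $\psi(s,\tau)=g(s,s+\tau)$, equation~\eqref{third} reads
\begin{equation}\label{third2}
\psi(s,\tau)=1+\int_0^s\big(K(u)^2\psi(s-u,u+\tau)+2K(u)K(u+\tau)\psi(s-u,u)\big)du.
\end{equation}
The sum of the two kernels is at most $3K(u)^2$, which is an integrable power of $u$. The Picard iterates started from $1$ therefore converge uniformly to $\psi$. By induction, they are at least $1$, nondecreasing in $s$ and nonincreasing in $\tau$. The same holds for $\psi$, so that $s\mapsto g(s,t)$ and $t\mapsto g(t,t)$ are nondecreasing. An induction on $j$ in~\eqref{third} then gives $\check g(t_j,t_i)\le g(t_j,t_i)$ for $j\le i$.

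Let $i\ge2$ and $r\in[t_i-h/2,t_i)$. By monotonicity and~\eqref{third2},
\begin{align*}
g(r,t_i)-\check g(\eta(r),t_i)&\ge\psi(t_{i-1},h/2)-\psi(t_{i-1},h)\\
&\ge2\int_0^hK(u)\big(K(u+h/2)-K(u+h)\big)du=c\,h^{2H}
\end{align*}
with $c>0$. The left-hand side is nonnegative for the other values of $r<t_i$. Taking $s=t=t_i$ in~\eqref{third}, we obtain
$$g(t_i,t_i)-\check g(t_i,t_i)\ge3c\,h^{2H}\int_0^{h/2}K(u)^2du=c'h^{4H}.$$
Finally,
$$\E[L_T]-\E[\lcn_T]=\int_0^T\big(g(t,t)-\check g(\eta(t),\eta(t))\big)dt\ge c'(n-2)h^{1+4H},$$
and $4H=4\alpha-2$.
\end{proof}

\end{document}
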